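\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\lo}{\mathcal{L}}
\newcommand{\cost}{\mathcal{E}}
\newcommand{\pass}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ns}{\nabla_{\!\sigma}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{propn}[lemma]{Proposition}

\title[Weak H\"ormander bridges with rough diffusivity]
{Varadhan's formula and small-time bridges for diffusions of weak
H\"ormander type with variable or measurable diffusivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the exact exponential small-time asymptotics of the heat
kernel and of the bridge for Kolmogorov chains, a class of diffusions
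satisfying a weak H\"ormander condition in which the drift may be
nonlinear and the diffusivity variable. For uniformly continuous
diffusivity, we obtain two-sided Gaussian bounds with the sharp
constant and a law of large numbers for the bridge. In a periodic or
ergodic medium, the blow-up of the bridge turns the small-time limit
into a homogenisation problem, with a Finsler action as rate function.
For linear drift, we prove Varadhan's formula and a large deviation
principle for the bridge when the diffusivity is only measurable. In
integrated form, the underlying small-noise formula holds for general
vector fields without any bracket condition.
\end{abstract}
\maketitle

\section{Introduction}

Under the strong H\"ormander condition, the heat kernel obeys
Varadhan's formula $\eps\log p_\eps(x,y)\to-d(x,y)^2/2$,
see~\cite{Var,Lea}, and the bridge concentrates on minimising
geodesics, see~\cite{BMN,Ina}. Norris~\cite{Nor} showed that, for
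elliptic operators in divergence form, the formula remains true with
measurable coefficients. We prove results of this kind for diffusions
which need their drift to spread the noise.

Habermann~\cite{Hab} raised the problem of describing small-time
bridges under a weak H\"ormander condition, and solved it for constant
diffusivity and linear drift, where the bridge is Gaussian. She found
that the bridge blows up. To join two fixed points in time $\eps$, some
of its coordinates have to reach the sizes $\eps^{-1},\eps^{-2},\dots$.
This is the main difficulty for variable coefficients. The problem
cannot be localised, and once the bridge is rescaled to unit size, even
smooth coefficients may oscillate arbitrarily fast. We therefore work
with estimates which use no regularity of the diffusivity.

Write points of $\R^d=\R^{m_1}\times\dots\times\R^{m_n}$ as
$x=(x_1,\dots,x_n)$, set $m=m_1$, and let $B\colon\R^m\to\R^d$ be the
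inclusion of the first factor. We consider
\begin{equation}\label{op}
  \lo=b\cdot\nabla+\tfrac12\dv\left(BaB^*\nabla\right).
\end{equation}
Here $a$ is a Borel function with values in the symmetric $m\times m$
matrices and $K^{-1}\le a\le K$ for a constant $K$. The drift $b$ is
$C^2$ with bounded first and second derivatives, and for $k\ge2$ its
component $b_k$ depends on $x_{k-1},\dots,x_n$ only. A
\emph{controlled path} is a solution to $\dot\gamma=b(\gamma)+Bv$ with
$v\in L^2$. Its \emph{action} is
\begin{equation}\label{action}
  I(\gamma)=\frac12\int v\cdot a(\gamma)^{-1}v\dd t ,
\end{equation}
and all other paths have infinite action. Let $\cost_t(x,y)$ be the
infimum of the action over paths from $x$ to $y$ in time $t$. Let
$\theta_t$ be the flow of $b$, let $J_t$ multiply the $k^{\rm th}$
block by $t^{k-1/2}$, and put $q=|J_t^{-1}(y-\theta_t x)|^2$. We call
$\lo$ a \emph{Kolmogorov chain} if it has a continuous heat kernel $p$
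and, after increasing $K$, for all $t\in(0,1]$ and $x,y\in\R^d$,
\begin{equation}\label{G}
  K^{-1}q\le\cost_t(x,y)\le Kq,\qquad
  K^{-1}\e^{-Kq}\le p_t(x,y)\det J_t\le K\e^{-q/K}.
\end{equation}
These bounds of Aronson type are known in the following two cases.
\begin{enumerate}
\item[(L)] The drift $b(x)=Ax$ is linear, the blocks $A_{k+1,k}$ are
  surjective, and $a$ is measurable. This is the Kalman rank condition
  in a suitable basis~\cite{LP}, so constant $a$ gives the model class
  of~\cite{Hab}. The kernel bounds are due to Lanconelli, Pascucci and
  Polidoro~\cite{LPP}, see~\cite{GIMV,AR1} for the Harnack inequality
  behind them and~\cite{AR2} for the weak fundamental solution. They
  also hold for time-dependent $a$, with constants depending only on
  $A$ and the ellipticity of $a$.
\item[(N)] All $m_k$ are equal, each derivative $D_{x_{k-1}}b_k$ stays
  in a closed convex set of invertible matrices, and $a\in C^2_b$. This
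  is due to Delarue and Menozzi~\cite[Theorem~1.1 and Section~4]{DM}.
\end{enumerate}
The kinetic Fokker--Planck operator is the case $n=2$ and
$b(x)=(0,x_1)$.

Let $(z^\eps(t))_{t\in[0,1]}$ be the bridge from $x$ to $y$ for the
generator $\eps\lo$. Our first result makes the exponents in~\eqref{G}
match and locates the bridge.

\begin{thm}\label{sharp}
  Let $\lo$ be a Kolmogorov chain with $a$ uniformly continuous. For
  every $\delta>0$ there exists $R<\infty$ such that, for all
  $\eps\in(0,1]$ and $x,y\in\R^d$, with $\cost=\cost_\eps(x,y)$,
  \[
    R^{-1}\e^{-(1+\delta)\cost}\le p_\eps(x,y)\det J_\eps
    \le R\,\e^{-(1-\delta)\cost}.
  \]
  If $\cost\ge R$ then, with probability at least $1-\e^{-\cost/R}$,
  there is a path $\gamma$ from $x$ to $y$ in time $\eps$ with
  \[
    I(\gamma)\le(1+\delta)\cost\quad\text{and}\quad
    \sup_{t\in[0,1]}\left|J_\eps^{-1}
    \left(z^\eps(t)-\gamma(\eps t)\right)\right|\le\delta\sqrt{\cost}.
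  \]
\end{thm}

For fixed endpoints with $x_n\ne y_n$, the cost $\cost_\eps(x,y)$ is of
order $\eps^{1-2n}$, and we obtain
$\log p_\eps(x,y)\sim-\cost_\eps(x,y)$. However,
$\eps^{2n-1}\cost_\eps(x,y)$ need not converge, see
Section~\ref{nolimit}. The next two theorems identify the limit under
structural assumptions on $a$.

Let $S_\eps$ multiply the $k^{\rm th}$ block by $\eps^{n-k}$. This
compensates for the blow-up, and $S_\eps x\to\hat x=(0,\dots,0,x_n)$.
The rescaled drift is $b_\eps(z)=\eps S_\eps b(S_\eps^{-1}z)$. If
$b(x)-Ax$ is bounded then $b_\eps(z)\to\hat Az$, where the principal
part $\hat A$ retains only the blocks $A_{k+1,k}$. Set
$\Omega=C([0,1],\R^d)$, and let $\Omega^{x,y}$ consist of the paths
from $x$ to $y$. We say that a functional $I_0$ on $\Omega$
\emph{governs the small-time asymptotics} if, for all $x,y\in\R^d$,
\begin{equation}\label{varadhan}
  \lim_{\eps\to0}\eps^{2n-1}\log p_\eps(x,y)
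  =-\min_{\Omega^{\hat x,\hat y}}I_0
\end{equation}
and the laws of $S_\eps z^\eps$ satisfy the large deviation principle
on $\Omega$ with speed $\eps^{1-2n}$ and good rate function equal to
$I_0-\min_{\Omega^{\hat x,\hat y}}I_0$ on $\Omega^{\hat x,\hat y}$ and
infinite elsewhere.

Let $(\tau_u)_{u\in\R^m}$ be a measurable, measure-preserving and
ergodic action on a probability space with elements $\xi$. By an
\emph{ergodic medium} we mean a diffusivity
$a(x)=\alpha(\tau_{x_1}\xi,x_n)$, where $\alpha$ is measurable and the
maps $\alpha(\xi,\cdot)$ have a common modulus of continuity. This
includes diffusivities which are periodic in $x_1$.

\begin{thm}\label{hom}
  Let $n\ge2$, let $\lo$ be a Kolmogorov chain in an ergodic medium,
  and suppose that $b_\eps\to\hat b$ locally uniformly. There are
  deterministic norms $\|\cdot\|_w$ on $\R^m$, continuous in
  $w\in\R^{m_n}$, such that almost surely the small-time asymptotics
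  are governed by
  \[
    I_{\rm hom}(\gamma)=\frac12\int_0^1\|v(t)\|_{\gamma_n(t)}^2\dd t,
    \qquad\dot\gamma=\hat b(\gamma)+Bv.
  \]
  The norm $\|\cdot\|_w$ is the asymptotic norm of the Riemannian
  metric $a(\cdot,w)^{-1}$ on $\R^m$.
\end{thm}

As in~\cite{Hab}, the drift enters only through its principal part.
The diffusivity, in contrast, enters through its behaviour at infinity.
An asymptotic norm need not be Euclidean~\cite{AB}, so in general
$I_{\rm hom}$ is not of the form~\eqref{action} for any effective
diffusivity.

We now drop all continuity. As~\eqref{action} is sensitive to changes
on null sets, we have to choose a version of $a$. Allowing $a$ to depend
on time, let $a_*(t,x)$ be the Lebesgue value of $a(t,\cdot)$ if $x$ is
a Lebesgue point of $a(t,\cdot)$, and $K^{-1}$ times the identity
otherwise. Let $I_*$ be the action formed with $a_*$, and let $\bar I$
be its lower semicontinuous envelope on $\Omega$.

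\begin{thm}\label{rough}
  Let the drift $b(x)=Ax$ be as in {\rm(L)}.
  \begin{enumerate}[\rm(a)]
  \item Let $a=a(t,x)$ be measurable, and let $p^\nu$ be the kernel of
    $Ax\cdot\nabla+\frac\nu2\dv(BaB^*\nabla)$. Then, for all
    $x,y\in\R^d$,
    \[
      \lim_{\nu\to0}\nu\log p^\nu(0,x;1,y)=-\min_{\Omega^{x,y}}\bar I,
    \]
    and the bridges satisfy the large deviation principle on
    $\Omega^{x,y}$ with speed $1/\nu$ and good rate function
    $\bar I-\min_{\Omega^{x,y}}\bar I$.
  \item Let $a=a(x_n)$ be measurable. Then the small-time asymptotics
    of $\lo$ are governed by the functional $\bar I$ formed with the
    drift $\hat Ax$.
  \end{enumerate}
\end{thm}

For $n=1$, formula~\eqref{varadhan} in part (b) is the uniformly
elliptic case of the theorem of Norris. Without the pointwise
conditioning, no chain structure is needed.

\begin{thm}\label{general}
  Let $b$ be any $C^2$ vector field with bounded first and second
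  derivatives, let $\sigma\in C_b^2(\R^d,\R^{d\times m})$, and let
  $a=a(t,x)$ be measurable and symmetric with $K^{-1}\le a\le K$. Let
  $P_{s,t}$ be the transition operators of
  $b\cdot\nabla+\frac\nu2\dv(\sigma a\sigma^*\nabla)$. For all
  $0=t_0<\dots<t_l=1$ and all bounded open sets $U_0,\dots,U_l$,
  \[
    \lim_{\nu\to0}\nu\log\int_{U_0}P_{t_0,t_1}1_{U_1}\cdots
    P_{t_{l-1},t_l}1_{U_l}\dd x=-\inf I_*(\gamma),
  \]
  where the infimum is over all solutions to
  $\dot\gamma=b(\gamma)+\sigma(\gamma)v$ with $\gamma(t_j)\in U_j$ for
  all $j$.
\end{thm}

Let us compare with earlier work. For fixed smooth coefficients,
small-noise density estimates go back to Ben Arous and
L\'eandre~\cite{BAL}. By scaling, such estimates apply in small time
when $a$ is a smooth function of $x_n$ alone. Pagliarani and
Polidoro~\cite{PP} study Varadhan estimates for a particular degenerate
diffusion, and Ren, Yang and Zhang~\cite{RYZ} obtain them for kinetic
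equations with singular drift. For general variable diffusivity and
fixed endpoints, we know of nothing more precise than~\eqref{G}, even
with smooth coefficients. For symmetric time-independent operators, the
two-time case of Theorem~\ref{general} corresponds to the theorem of
Hino and Ram\'irez~\cite{HR}. Large deviations with homogenisation for
elliptic periodic operators are treated in~\cite{FS,NorLong}.

Our upper bound uses the weighted $L^2$ method of Gaffney and
Davies~\cite{Dav}, and our lower bound adapts the logarithmic estimates
of~\cite{NS,Nor}. Measuring paths so that null sets give no advantage
is an idea of De Cecco and Palmieri~\cite{DP}, developed for
Hamilton--Jacobi equations in~\cite{CS}. The point which makes the two
bounds meet here is that the value function of the control problem is
an admissible weight, although it is in general only measurable. We do
not determine the fluctuations of the bridge, and our pointwise results
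are confined to chains.

The paper has four further sections. Section~\ref{sec:pass} contains
the two basic estimates and the proof of Theorem~\ref{general}. In
Section~\ref{sec:bridge} we transfer them to bridges.
Theorems~\ref{sharp}, \ref{hom} and~\ref{rough} are proved in
Section~\ref{sec:small}, and Section~\ref{sec:ex} treats examples.

\section{Passage estimates for degenerate diffusions}\label{sec:pass}

Let $\sigma$ and $a$ be as in Theorem~\ref{general}, where we fix an
arbitrary Borel version of $a$ with $K^{-1}\le a\le K$ everywhere. We
allow a drift $b(t,x)$ which is $C^1$, with bounded continuous first
and second derivatives in $x$. Controlled paths now solve
$\dot\gamma=b(t,\gamma)+\sigma(\gamma)v$, and $\theta_{s,t}$ denotes
the flow of $b$. Write $T=\partial_t+b\cdot\nabla$ and
$\ns=\sigma^*\nabla$.

For $f\in L^2\cap L^\infty$, the function $u(s)=P_{s,t}f$ is the unique
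weak solution to
\[
  Tu+\tfrac\nu2\dv(\sigma a\ns u)=0,\qquad u(t)=f,
\]
with $u\in C([0,t],L^2)$ and $\ns u\in L^2$. It satisfies the maximum
principle and, for $\Psi\in C^2(\R)$, the chain rule
\begin{equation}\label{chain}
  T\Psi(u)+\tfrac\nu2\dv\left(\sigma a\ns\Psi(u)\right)
  =\tfrac\nu2\Psi''(u)\,\ns u\cdot a\ns u .
\end{equation}
These standard facts follow by vanishing viscosity and mollification,
as in~\cite{LBL}. They rest on Friedrichs' lemma, which we also use
below. It states that if $Y$ is a $C^1$ vector field,
$\psi\in L^2_{\rm loc}$ and $\eta_\delta$ is a standard mollifier, then
$Y(\psi*\eta_\delta)-(Y\psi)*\eta_\delta\to0$ in $L^2_{\rm loc}$.

Given times $0\le t_0<\dots<t_l\le1$ and bounded open sets
$U_0,\dots,U_l$, put
\[
  \pass(U)=\int_{U_0}P_{t_0,t_1}1_{U_1}\cdots
  P_{t_{l-1},t_l}1_{U_l}\dd x .
\]
Then $\pass(U)=\int u(t_0)$, where $u(t_l)=1_{U_l}$ and
\begin{equation}\label{udef}
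  u(t)=P_{t,t_j}u(t_j)\ \text{ for }t_{j-1}<t<t_j,\qquad
  u(t_{j-1})=1_{U_{j-1}}P_{t_{j-1},t_j}u(t_j).
\end{equation}

\begin{lemma}\label{upper}
  Let $I(U)$ be the infimum of the action over controlled paths on
  $[t_0,t_l]$ with $\gamma(t_j)\in U_j$ for all $j$, and let
  $\beta=\sup|\dv b|$. Then
  \[
    \pass(U)\le\e^{\beta/2}|U_0|^{1/2}|U_l|^{1/2}\,\e^{-I(U)/\nu}.
  \]
\end{lemma}
\begin{proof}
  Fix a finite $M\in[0,I(U)]$. Let $\psi(t,x)$ be the minimum of $M$
  and the infimum of the action over controlled paths on $[t,t_l]$
  which start at $x$ and satisfy $\gamma(t_j)\in U_j$ whenever
  $t_j\ge t$. For $c\le M$, the set $\{\psi<c\}$ is the projection of a
  Borel subset of $[t_0,t_l]\times\R^d\times L^2$. It is thus analytic,
  so $\psi$ and its time slices are Lebesgue measurable. We have
  $\psi=M$ outside a bounded set, $\psi(t_0,\cdot)=M$, and
  $\psi(t_l,\cdot)=0$ on $U_l$.

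  We first work on a strip $(t_{j-1},t_j)\times\R^d$. For a constant
  control $v\in\R^m$ with flow $\Phi$, concatenation of paths gives
  \begin{equation}\label{dpp}
    \psi(s,x)\le\psi(t,\Phi_{s,t}x)
    +\frac12\int_s^tv\cdot a(r,\Phi_{s,r}x)^{-1}v\dd r .
  \end{equation}
  We take $t=s+h$, integrate against a non-negative test function,
  change variables, divide by $h$ and let $h\to0$. This shows that
  \[
    T\psi+v\cdot\ns\psi\ge-\tfrac12v\cdot a^{-1}v
  \]
  in the sense of distributions. Mollify in space and time, and set
  $G_\delta=(\ns\psi)*\eta_\delta$ and
  $a_\delta=(a^{-1}*\eta_\delta)^{-1}$. The mollified inequality holds
  at every point for every $v$, so we may choose $v=-a_\delta G_\delta$
  to obtain
  \[
    (T\psi)*\eta_\delta\ge\tfrac12G_\delta\cdot a_\delta G_\delta .
  \]
  The integral of the left-hand side against a test function stays
  bounded as $\delta\to0$. Hence $\ns\psi\in L^2_{\rm loc}$, and
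  $G_\delta\to\ns\psi$ in $L^2_{\rm loc}$. Since $a_\delta\to a$
  boundedly almost everywhere, Friedrichs' lemma shows that
  $\psi_\delta=\psi*\eta_\delta$ satisfies
  \[
    T\psi_\delta-\tfrac12\ns\psi_\delta\cdot a\ns\psi_\delta
    \ge r_\delta,
  \]
  where $r_\delta\to0$ in $L^1_{\rm loc}$ and $r_\delta$ vanishes
  outside a fixed bounded set.

  Let $u$ be given by~\eqref{udef} and set $W=\e^{2\psi_\delta/\nu}$.
  By~\eqref{chain} with $\Psi(u)=u^2$,
  \begin{align*}
    \frac{\mathrm d}{\mathrm dt}\int u^2W
    &=\int W\left[u^2\left(\tfrac2\nu T\psi_\delta+\dv b\right)
      +2u\,\ns u\cdot a\ns\psi_\delta+\nu\,\ns u\cdot a\ns u\right]\\
    &\ge\int u^2W\left(\tfrac2\nu r_\delta-\beta\right).
  \end{align*}
  As $u$ and $W$ are bounded, we may let $\delta\to0$. Thus, for
  $N(t)=\int u(t)^2\e^{2\psi(t)/\nu}$, the function $\e^{\beta t}N(t)$
  is non-decreasing on $(t_{j-1},t_j)$ off a null set.

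  Inequality~\eqref{dpp} with $v=0$ remains valid for $t=t_j$, and also
  for $s=t_{j-1}$ if $x\in U_{j-1}$. After a change of variables along
  $\theta$, the $L^2$ continuity of solutions therefore gives
  \[
    \limsup_{t\uparrow t_j}N(t)\le N(t_j),\qquad
    N(t_{j-1})\le\liminf_{t\downarrow t_{j-1}}N(t).
  \]
  It follows that
  $\e^{2M/\nu}\int u(t_0)^2=N(t_0)\le\e^\beta N(t_l)=\e^\beta|U_l|$. We
  conclude by the Cauchy--Schwarz inequality on $U_0$.
\end{proof}

For the lower bound we average the action over a tube. Fix a smooth
$\chi$, compactly supported in the open unit ball, with $\int\chi^2=1$.
For a controlled path $\gamma$ on $[0,1]$ with control $v$, let
$\Phi_t$ be the flow of $b+\sigma v(t)$ started at time $0$. Let
$\zeta_t$ be the image under $\Phi_t$ of the probability density
$\rho^{-d}\chi((x-\gamma(0))/\rho)^2$, and define
\[
  I^\rho(\gamma)=\frac12\int_0^1\!\!\int
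  v(t)\cdot a(t,x)^{-1}v(t)\,\zeta_t(x)\dd x\dd t .
\]
Choose $\Lambda,\ell<\infty$ with $|(D\Phi_t)^{\pm1}|\le\Lambda$ and
$|\nabla\log\det D\Phi_t|\le\ell$ for $t\in[0,1]$.

\begin{lemma}\label{lower}
  If each $U_j$ contains the ball of radius $\Lambda\rho$ about
  $\gamma(t_j)$ then
  \[
    \pass(U)\ge C^{-1}\rho^d\exp\left(-\frac1\nu
    \left(I^\rho(\gamma)^{1/2}+C\nu\left(\rho^{-1}+\ell\right)\right)^2
    \right),
  \]
  where $C$ depends only on $d,K,\Lambda,\chi$ and $\sup|\sigma|$.
\end{lemma}
\begin{proof}
  The density $\zeta_t$ is supported in the ball of radius
  $\Lambda\rho$ about $\gamma(t)$ and solves
  $\partial_t\zeta+\dv((b+\sigma v)\zeta)=0$. From
  $\zeta_t\circ\Phi_t=\zeta_0/\det D\Phi_t$ we see that
  \begin{equation}\label{zeta}
    \zeta_t\le C\rho^{-d},\qquad
    \int|\nabla\log\zeta_t|^2\zeta_t\le C\left(\rho^{-1}+\ell\right)^2.
  \end{equation}
  Take $u$ from~\eqref{udef}, let $\kappa>0$ and put
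  $g=\log(u+\kappa)$. Between the times $t_j$, the chain
  rule~\eqref{chain} and completion of the square give
  \begin{align*}
    \frac{\mathrm d}{\mathrm dt}\int\zeta g
    &=\int\zeta\left[\left(v+\tfrac\nu2a\ns\log\zeta\right)\cdot\ns g
      -\tfrac\nu2\ns g\cdot a\ns g\right]\\
    &\le\frac1{2\nu}\int\zeta
      \left|a^{-1/2}\left(v+\tfrac\nu2a\ns\log\zeta\right)\right|^2.
  \end{align*}
  Since $\zeta_{t_j}$ is supported in $U_j$, the integral
  $\int\zeta g$ does not jump at $t_j$, and it is non-negative at
  $t_l$. By Minkowski's inequality and~\eqref{zeta},
  \[
    \int\zeta_{t_0}\log(u(t_0)+\kappa)\ge-\frac1\nu
    \left(I^\rho(\gamma)^{1/2}+C\nu\left(\rho^{-1}+\ell\right)\right)^2.
  \]
  We apply Jensen's inequality, let $\kappa\to0$ and use
  $\zeta_{t_0}\le C\rho^{-d}$.
\end{proof}

By the bounds on the size and the support of $\zeta_t$, the average
$\int a(t,x)^{-1}\zeta_t(x)\dd x$ converges to $a_*(t,\gamma(t))^{-1}$
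as $\rho\to0$ whenever $\gamma(t)$ is a Lebesgue point of $a(t,\cdot)$.
At all other times it is at most $K$ times the identity, which equals
$a_*(t,\gamma(t))^{-1}$. Fatou's lemma yields
\begin{equation}\label{thin}
  \limsup_{\rho\to0}I^\rho(\gamma)\le I_*(\gamma).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{general}]
  The upper bound is Lemma~\ref{upper} for the version $a_*$. Given a
  controlled path through the sets $U_j$, Lemma~\ref{lower} shows that
  $\liminf_{\nu\to0}\nu\log\pass(U)\ge-I^\rho(\gamma)$ for all small
  $\rho$. The lower bound follows from~\eqref{thin}.
\end{proof}

\section{Diffusion bridge under Gaussian bounds}\label{sec:bridge}

We consider a sequence of operators as in Section~\ref{sec:pass}, with
$\sigma=B$ and with data $b_i$, $a_i$ and $\nu_i\to0$, where
$\nu_i\le1$. Their flows, actions and costs are denoted by
$\theta^i_{s,t}$, $I_i$ and $\cost_i(s,z;t,z')$. We set
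$q_i(s,z;t,z')=|J_{t-s}^{-1}(z'-\theta^i_{s,t}z)|^2$ and assume the
following, with $K$ independent of $i$.
\begin{enumerate}
\item[(A1)] Each $b_i(t,\cdot)$ is $K$-Lipschitz, $|b_i(t,0)|\le K$,
  and $\nu_i\sup|\nabla\dv b_i|\to0$.
\item[(A2)] There are continuous kernels $p_i$ and, for $0\le s<t\le1$,
  \[
    K^{-1}q_i\le\cost_i\le Kq_i,\qquad
    K^{-1}\e^{-Kq_i/\nu_i}\le\nu_i^{d/2}p_i\det J_{t-s}
    \le K\e^{-q_i/(K\nu_i)}.
  \]
\end{enumerate}
By (A1), controlled paths of bounded action which meet a fixed bounded
set are uniformly bounded and equicontinuous. Moreover, in
Lemma~\ref{lower} we can take $\Lambda=\e^K$ and $\ell=o(1/\nu_i)$,
whatever the control.

Let $x^i\to x$ and $y^i\to y$. Let $\mu_i$ be the law of the bridge
from $x^i$ to $y^i$ on $[0,1]$, multiplied by $p_i(0,x^i;1,y^i)$. Its
finite-dimensional densities are products of kernels. The next proof
also shows that the bridge has a continuous version.

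\begin{lemma}\label{tight}
  The measures $\mu_i$ are exponentially tight on $\Omega$ with speed
  $1/\nu_i$.
\end{lemma}
\begin{proof}
  Let $0<t-s\le1/3$. From (A1) we obtain
  \[
    \frac{|z'-z|^2}{t-s}
    \le C\left(1+q_i(s,z;t,z')+\min(|z|,|z'|)^2\right),
  \]
  as well as $|z|^2\le C(1+q_i(0,x^i;s,z))$ and
  $|z'|^2\le C(1+q_i(t,z';1,y^i))$. Under $\mu_i$, the density of
  $(\omega(s),\omega(t))$ is a product of three kernels. One of the two
  outer kernels covers a time of at least $1/3$ and so is bounded by
  $C\nu_i^{-d/2}$. Integrating the other two with the help of (A2), we
  find $\kappa>0$ such that
  \[
    \int\exp\left(\frac{\kappa|\omega(t)-\omega(s)|^2}{\nu_i(t-s)}\right)
    \dd\mu_i\le\e^{C/\nu_i}.
  \]
  We apply the Garsia--Rodemich--Rumsey inequality on each third of
  $[0,1]$. Outside a set of measure at most $3\e^{(C-M)/\nu_i}$, the
  path then has the modulus of continuity
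  $C(h(M+1+\log(1/h)))^{1/2}$.
\end{proof}

The constants in (A2) are not sharp, so we can afford to use them only
on pieces of negligible cost. The following lemma provides such pieces
at both ends.

\begin{lemma}\label{ends}
  Let $\eta_i\ge0$ tend to zero, and let $\gamma^i$ be controlled paths
  on $[\eta_i,1-\eta_i]$ of bounded action which converge uniformly to
  $\gamma\in\Omega^{x,y}$. Then, along a subsequence,
  \[
    \lim_{\eta\to0}\limsup_{i\to\infty}\left[
    q_i(0,x^i;\eta,\gamma^i(\eta))
    +q_i(1-\eta,\gamma^i(1-\eta);1,y^i)\right]=0 .
  \]
\end{lemma}
\begin{proof}
  Regard the action of $\gamma^i$ as a measure $\lambda_i$ on $[0,1]$,
  and pass to a subsequence along which $\lambda_i\to\lambda$ weakly.
  For $0<s<\eta$ and large $i$, (A2) gives
  \[
    \left|J_\eta^{-1}\left(\gamma^i(\eta)
    -\theta^i_{s,\eta}\gamma^i(s)\right)\right|^2
    \le K\lambda_i([s,\eta]),
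  \]
  while (A1) gives
  $|\theta^i_{s,\eta}\gamma^i(s)-\theta^i_{0,\eta}x^i|
  \le C(|\gamma^i(s)-x^i|+s)$. Letting $i\to\infty$ and then $s\to0$,
  we obtain
  \[
    \limsup_{i\to\infty}q_i(0,x^i;\eta,\gamma^i(\eta))
    \le K\lambda((0,\eta]).
  \]
  At the other end, $y^i-\theta^i_{1-\eta,1}\gamma^i(1-\eta)$ differs
  from $\gamma^i(1-s)-\theta^i_{1-\eta,1-s}\gamma^i(1-\eta)$ by at most
  $|y^i-\gamma^i(1-s)|+Cs$. This leads in the same way to the bound
  $K\lambda([1-\eta,1))$. Both bounds vanish as $\eta\to0$, even if
  $\lambda$ has atoms at $0$ or $1$.
\end{proof}

\begin{propn}\label{ldp}
  Let $I_0\colon\Omega^{x,y}\to[0,\infty]$ be lower semicontinuous,
  extended by $\infty$ to $\Omega$. Suppose that
  \begin{enumerate}[\rm(i)]
  \item if $\gamma^i\in\Omega^{x^i,y^i}$ converge to $\gamma$ along a
    subsequence, then $\liminf I_i(\gamma^i)\ge I_0(\gamma)$ along it;
  \item if $I_0(\gamma)<\infty$, there are controlled paths
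    $\gamma^i\to\gamma$, with arbitrary endpoints, and $\rho_i\to0$
    with $\nu_i/\rho_i\to0$ such that
    $\limsup I_i^{\rho_i}(\gamma^i)\le I_0(\gamma)$.
  \end{enumerate}
  Then $\nu_i\log p_i(0,x^i;1,y^i)\to-\min I_0$, and the bridges
  satisfy the large deviation principle with speed $1/\nu_i$ and good
  rate function $I_0-\min I_0$.
\end{propn}
\begin{proof}
  It suffices to prove the large deviation bounds for $\mu_i$ with rate
  $I_0$. Indeed, applying them to $\Omega$ gives the first claim, the
  minimum is finite by (A2), and $I_0$ is good by Lemma~\ref{tight}.

  By Lemma~\ref{tight}, the upper bound need only be checked locally at
  each $\gamma$, and it is trivial unless $\gamma\in\Omega^{x,y}$. For
  $l\ge3$, let $V_l$ be the set of paths which are at distance less
  than $1/l$ from $\gamma$ at the times $j/l$ with $0<j<l$. Suppose
  that $\limsup_i\nu_i\log\mu_i(V_l)>-M$ for all $l$. We have to show
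  that $I_0(\gamma)\le M$. In $\mu_i(V_l)$, bound the first and the
  last kernel by $C_l\nu_i^{-d/2}$ and apply Lemma~\ref{upper} to the
  rest. For infinitely many $i$, this produces a controlled path on
  $[1/l,1-1/l]$ which meets the constraints defining $V_l$ and has
  action at most $M$. Choose one such index $i(l)$ for each $l$,
  increasing in $l$. By equicontinuity the chosen paths converge
  uniformly to $\gamma$. Using Lemma~\ref{ends} and $\cost_i\le Kq_i$,
  we join their restrictions to $[\eta,1-\eta]$ to the points $x^i$ and
  $y^i$, where $\eta\to0$ sufficiently slowly. Along a subsequence,
  this gives paths in $\Omega^{x^i,y^i}$ of action at most $M+o(1)$,
  which still converge to $\gamma$. Hence $I_0(\gamma)\le M$ by (i).

  For the lower bound, let $I_0(\gamma)<\infty$. On compact subsets of
  $\Omega$, pointwise convergence on $(0,1)$ implies uniform
  convergence. By Lemma~\ref{tight}, it is thus enough to consider a
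  neighbourhood $V$ of $\gamma$ which constrains finitely many times in
  $(0,1)$. Take $\gamma^i$ and $\rho_i$ from (ii). Pass to a
  subsequence realising $\liminf\nu_i\log\mu_i(V)$ and to which
  Lemma~\ref{ends} applies. For small $\eta$, add $t_0=\eta$ and
  $t_l=1-\eta$ to the given times, and let $U_j$ be the ball of radius
  $\Lambda\rho_i$ about $\gamma^i(t_j)$. For large $i$,
  \[
    \mu_i(V)\ge\inf_{z\in U_0}p_i(0,x^i;\eta,z)\;\pass_i(U)\;
    \inf_{z\in U_l}p_i(1-\eta,z;1,y^i).
  \]
  Since $\nu_i\log\rho_i\to0$, Lemma~\ref{lower} gives
  $\liminf\nu_i\log\pass_i(U)\ge-I_0(\gamma)$. Since $\rho_i\to0$, (A2)
  and Lemma~\ref{ends} show that the contribution of the two infima
  vanishes as $\eta\to0$.
\end{proof}

\section{Small-time analysis for Kolmogorov chains}\label{sec:small}

We bring a Kolmogorov chain into the setting of
Section~\ref{sec:bridge}. For $\eps,\nu\in(0,1]$, write the position at
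time $\eps t$ as
\begin{equation}\label{scale}
  X=c(t)+\nu^{-1/2}J_\eps z .
\end{equation}
We use two choices. In the \emph{centred scaling},
$c(t)=\theta_{\eps t}x$ and $\nu$ is arbitrary. In the \emph{fixed
scaling}, $c=0$ and $\nu=\eps^{2n-1}$, so that $z=S_\eps X$.

\begin{lemma}\label{rescale}
  In the variable $z$, the operator $\eps\lo$ has noise parameter $\nu$
  and diffusivity $a(X)$, and actions are multiplied by $\nu$.
  Conditions {\rm(A1)} and {\rm(A2)} hold along any sequence of centred
  or fixed scalings with $\nu\to0$. If $a$ is uniformly continuous then
  $I_i^{\rho_i}$ may be replaced by $I_i$ in
  Proposition~{\rm\ref{ldp}(ii)}.
\end{lemma}
\begin{proof}
  The first block is scaled by $(\nu/\eps)^{1/2}$ and time by $1/\eps$,
  which gives the first claim. The new drift is
  $\nu^{1/2}J_\eps^{-1}(\eps b(X)-\dot c(t))$, which is bounded at
  $z=0$. The $(k,l)^{\rm th}$ block of its derivative is
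  $\eps^{1+l-k}D_{x_l}b_k(X)$. This is bounded because $D_{x_l}b_k=0$
  for $l<k-1$. Its divergence $\eps(\dv b)(X)$ has gradient
  $O(\nu^{-1/2})$. This proves (A1). As $J_sJ_t=J_{st}$, the quantity
  $q$ is multiplied by $\nu$, and the kernel is multiplied by
  $\nu^{-d/2}\det J_\eps$. Thus~\eqref{G} becomes (A2). Finally, for
  $\rho=\nu^{3/4}$, a tube of radius $\Lambda\rho$ in $z$ has radius at
  most $\Lambda\nu^{1/4}$ in $X$. If $a$ is uniformly continuous then
  $I_i^{\rho_i}\le(1+o(1))I_i$, uniformly over all paths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
  Consider any sequence of triples $(\eps,x,y)$ along which
  $\cost\to\infty$, and use the centred scaling with $\nu=1/\cost$. The
  rescaled endpoints are bounded by~\eqref{G}, and the rescaled cost
  equals $1$. Along a subsequence the endpoints converge, and the
  rescaled actions, set to $\infty$ on paths with other endpoints,
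  $\Gamma$-converge on the separable space $\Omega$ to some $I_0$,
  see~\cite[Theorem~8.5]{Dal}. These functionals are equicoercive, so
  $\min I_0=1$. By Lemma~\ref{rescale}, Proposition~\ref{ldp} applies.
  As $\nu\log\nu\to0$, it yields
  \[
    \cost^{-1}\log\left(p_\eps(x,y)\det J_\eps\right)\to-1 .
  \]
  The sequence was arbitrary, so this convergence is uniform as
  $\cost\to\infty$. Together with~\eqref{G} for bounded $\cost$, this
  proves the kernel bounds.

  If the second claim failed for every $R$, there would be such a
  sequence along which the probability $\pi$ of the exceptional event
  satisfies $\nu\log\pi\to0$. Pass to a subsequence as above. The set
  $\mathcal M$ of minimisers of $I_0$ is compact, and each of its
  elements is a limit of paths with the correct endpoints and with
  rescaled action tending to $1$. Hence, eventually, every path within
  $\delta/2$ of $\mathcal M$ is within $\delta$ of such a path of
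  action at most $1+\delta$. On the exceptional event, the rescaled
  bridge is therefore at distance at least $\delta/2$ from
  $\mathcal M$. The large deviation upper bound gives
  $\limsup\nu\log\pi<0$, a contradiction.
\end{proof}

In the fixed scaling, we write $I_\eps$ for the rescaled action. The
kernel changes only by a power of $\eps$, which does not
affect~\eqref{varadhan}. The first block of $b_\eps$ is $O(\eps)$ on
bounded sets, and its derivative is $O(\eps)$ everywhere. In
particular, $v=\dot\gamma_1+O(\eps)$ along bounded controlled paths.

\begin{proof}[Proof of Theorem~\ref{hom}]
  We start by constructing the norms. Almost every $x_1$ is a Lebesgue
  point of $a(\cdot,w)$, with value $a(x_1,w)$, for all rational $w$
  and hence for all $w$. For the remaining $x_1$, we redefine $a$ to be
  $K^{-1}$ times the identity. Let $\bar\chi$ be the first marginal of
  $\chi^2$, and for $\delta\in\{1,1/2,1/3,\dots\}$ set
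  \[
    g^\delta(x_1,w)=\int a(x_1+\delta u,w)^{-1}\bar\chi(u)\dd u .
  \]
  Let $d_w$ and $d_w^\delta$ be the length distances on $\R^m$ for
  $a(\cdot,w)^{-1}$ and $g^\delta(\cdot,w)$. As in~\eqref{thin}, we
  have $\limsup_{\delta\to0}d_w^\delta\le d_w$. By Jensen's inequality,
  the $g^\delta$-length of a curve is at least the average length of
  its translates, whence $d_w^\delta\ge d_w-2\sqrt K\delta$. Thus
  $d_w^\delta\to d_w$, and in particular $d_w$ is measurable in $\xi$.

  These distances are stationary and comparable to the Euclidean one.
  Therefore $\|u\|_w=\inf_{r>0}r^{-1}\E\,d_w(0,ru)$ is a norm and,
  almost surely,
  \begin{equation}\label{shape}
    r^{-1}d_w(ru,ru')\to\|u'-u\|_w\quad\text{as }r\to\infty,
  \end{equation}
  locally uniformly in $u,u'$. For $u=0$ this is the subadditive
  ergodic theorem, and the base point is moved by Egorov's theorem and
  the ergodic theorem, as in~\cite{AS}. The same holds for
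  $d_w^\delta$, with a norm $\|\cdot\|_w^\delta$. By the uniform
  continuity in $w$, the norms are continuous in $w$ and a single null
  set serves for all $w$ and $\delta$. The formula as an infimum gives
  \begin{equation}\label{normlim}
    \limsup_{\delta\to0}\|u\|_w^\delta\le\|u\|_w .
  \end{equation}

  We check the conditions of Proposition~\ref{ldp} for the lower
  semicontinuous functional $I_{\rm hom}$. Put $r=\eps^{1-n}$, so that
  the rescaled diffusivity is $a(rz_1,z_n)$. For $\gamma$ with
  $I_{\rm hom}(\gamma)<\infty$, let $t_j=j/l$, $u_j=\gamma_1(t_j)$ and
  $w_j=\gamma_n(t_j)$. The piecewise linear interpolations of
  $\gamma_1$ converge in $H^1$, and so
  \[
    \Sigma_l=\frac l2\sum_{j=0}^{l-1}\|u_{j+1}-u_j\|_{w_j}^2
    \to I_{\rm hom}(\gamma)\quad\text{as }l\to\infty.
  \]
  Below, $o_l$ denotes a quantity which vanishes as $l\to\infty$,
  uniformly in $\delta$.

  Suppose that $\gamma^\eps\to\gamma$ with bounded action. By weak
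  compactness of the controls, $\gamma$ is a controlled path for
  $\hat b$. On $[t_j,t_{j+1}]$ we freeze the last block at $w_j$ and
  apply the Cauchy--Schwarz inequality. With~\eqref{shape}, this gives
  \begin{align*}
    \liminf I_\eps(\gamma^\eps)&\ge(1-o_l)\lim\frac l2\sum_j
    r^{-2}d_{w_j}\left(r\gamma^\eps_1(t_j),
    r\gamma^\eps_1(t_{j+1})\right)^2\\
    &=(1-o_l)\Sigma_l,
  \end{align*}
  which proves (i).

  For (ii), fix $\gamma$, $l$ and $\delta$. On $[t_j,t_{j+1}]$, let
  $r\gamma_1^\eps$ be a minimising geodesic of constant speed for
  $d^\delta_{w_j}$ from $ru_j$ to $ru_{j+1}$. Define the other blocks
  by $\dot\gamma^\eps_k=(b_\eps)_k(\gamma^\eps)$ and
  $\gamma^\eps(0)=\gamma(0)$. Then $\sup|\gamma_1^\eps-\gamma_1|\le o_l$,
  and Gronwall's lemma gives
  $\limsup_\eps\sup|\gamma^\eps-\gamma|\le o_l$. Take $\rho=\delta/r$,
  so that $\rho\to0$ and $\nu/\rho=\eps^n/\delta\to0$. The first block
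  row of $D\Phi_t$ is $B^*+O(\eps)$. Hence the law of
  $(z_1-\gamma_1^\eps(t))/\rho$ under $\zeta_t$ converges to $\bar\chi$
  in total variation, uniformly in $t$. It follows that
  \begin{align*}
    \limsup_{\eps\to0}I_\eps^\rho(\gamma^\eps)
    &=\limsup_{\eps\to0}\frac12\int_0^1\dot\gamma_1^\eps\cdot
      g^\delta(r\gamma_1^\eps,\gamma_n^\eps)\,\dot\gamma_1^\eps\dd t\\
    &\le(1+o_l)\frac l2\sum_j
      \left(\|u_{j+1}-u_j\|^\delta_{w_j}\right)^2.
  \end{align*}
  We let $\delta\to0$ using~\eqref{normlim}, then let $l\to\infty$, and
  take a diagonal sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rough}]
  (a) Condition (A1) is clear. The dilation $z\mapsto\nu^{-1/2}z$
  preserves the drift and the ellipticity bounds and reduces to
  $\nu=1$, so (A2) follows from (L). We apply Proposition~\ref{ldp}
  with the version $a_*$ and with $I_0=\bar I$ on $\Omega^{x,y}$.
  Condition (i) holds by the definition of $\bar I$. For (ii), choose
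  $\gamma^j\to\gamma$ with $I_*(\gamma^j)\to\bar I(\gamma)$.
  By~\eqref{thin}, there are $\rho_j\le1/j$ with
  $I^{\rho_j}(\gamma^j)\le I_*(\gamma^j)+1/j$. It remains to let
  $j\to\infty$ so slowly that $\nu/\rho_j\to0$.

  (b) We first change coordinates so that $A$ and $\hat A$ have the
  same controlled paths. Set $\tilde x_n=x_n$. Suppose that $k\ge2$ and
  that $\tilde x_k-x_k$ is a linear function of $x_{k+1},\dots,x_n$.
  The derivative of $\tilde x_k$ along $Ax$ is then $A_{k,k-1}x_{k-1}$
  plus a linear function of $x_k,\dots,x_n$. By surjectivity, it equals
  $A_{k,k-1}\tilde x_{k-1}$ for some $\tilde x_{k-1}$ of the same form.
  The resulting map $\tilde x=Qx$ is block upper triangular and
  unipotent. It preserves $x_n$, $B$ and Lebesgue measure, and
  $S_\eps QS_\eps^{-1}$ converges to the identity. By
  Lemma~\ref{tight}, it does not affect the assertion.

  We may thus assume that $b_\eps(z)=\hat Az+BF_\eps z$ with
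  $F_\eps=O(\eps)$. The rescaled diffusivity $a_*(z_n)$ does not depend
  on $\eps$. Hence, with $I_*$ formed using $\hat A$,
  \[
    \left|I_\eps(\gamma)^{1/2}-I_*(\gamma)^{1/2}\right|
    \le C\eps\sup|\gamma|
  \]
  on controlled paths, which gives (i). For fixed $\gamma$ and $\rho$,
  the controls converge in $L^2$ and the densities $\zeta_t$ converge
  in $L^1$, so $I_\eps^\rho(\gamma)\to I^\rho(\gamma)$. Condition (ii)
  now follows as in (a).
\end{proof}

\section{Illustrating examples}\label{sec:ex}

In all examples the drift is $b(x)=(0,x_1,\dots,x_{n-1})$, as for the
iterated Kolmogorov diffusion. Thus (L) holds and $b_\eps=b$.

\subsection{Kolmogorov diffusion in an ergodic medium}
Let $n=2$ and let $a=a(x_1)$ be stationary and ergodic. Then
$I_{\rm hom}(\gamma)=\frac12\int\|\ddot\gamma_2\|^2$. On
$\Omega^{\hat x,\hat y}$ the velocity vanishes at both ends, so
$y_2-x_2=\int_0^1(\frac12-t)\ddot\gamma_2\dd t$. The Cauchy--Schwarz
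inequality gives $I_{\rm hom}\ge6\|y_2-x_2\|^2$, with equality for
\[
  \gamma_2(t)=x_2+(3t^2-2t^3)(y_2-x_2).
\]
If $y_2-x_2$ is a multiple of an extreme point of the unit ball, this
is the only minimiser, and the rescaled bridge converges to it. For
$m=1$ we have $\|u\|=|u|\,\E[a^{-1/2}]$ and therefore
\[
  \lim_{\eps\to0}\eps^3\log p_\eps(x,y)
  =-6\left(\E\left[a^{-1/2}\right]\right)^2(y_2-x_2)^2 .
\]
Replacing $a$ by the harmonic mean of classical homogenisation would
give $\E[a^{-1}]$ in place of $(\E[a^{-1/2}])^2$. This is strictly
larger unless $a$ is constant.

\subsection{Iterated Kolmogorov diffusion with periodic diffusivity}
For scalar noise, $a$ may depend on all coordinates. Let $m=1$ and
$n\ge2$, and let $a\in C_b^1$ be $1$-periodic in $x_1,\dots,x_{n-1}$.
Set
\[
  h=\left(\int_0^1a^{-1/2}\dd x_1\right)^{-1},\qquad
  \bar a(x_n)=\int_{[0,1]^{n-2}}h^2\dd x_2\dots\dd x_{n-1}.
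\]
We claim that the small-time asymptotics are governed by
$I_0(\gamma)=\frac12\int v^2/\bar a(\gamma_n)$. By
Proposition~\ref{ldp} and Lemma~\ref{rescale}, it suffices to show that
$I_\eps$ $\Gamma$-converges to $I_0$.

Let $\gamma^\eps\to\gamma$ be controlled paths with controls $v^\eps$
bounded in $L^2$, and evaluate $a$ and $h$ at
$X=S_\eps^{-1}\gamma^\eps$. The function
$G=\int_0^{x_1}(ha^{-1/2}-1)$ is bounded with bounded gradient.
Differentiating $\eps^{n-1}G(X)$ shows that, for $f\in C^1([0,1])$,
\begin{equation}\label{corr}
  \int_0^1fv^\eps\dd t=\int_0^1fha^{-1/2}v^\eps\dd t+O(\eps).
\end{equation}
Let $O$ be the set of times at which none of
$\gamma_1,\dots,\gamma_{n-2}$ vanishes. Off $O$ we have $v=0$ almost
everywhere. On $O$, the functions $h^2$ converge weakly to
$\bar a(\gamma_n)$. Indeed, consider a phase $\sum_{k=2}^{n-1}l_kX_k$
with integer coefficients whose first non-zero coefficient is $l_k$.
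Its derivative is $\eps^{k-n}(l_k\gamma_{k-1}+o(1))$, so the
corresponding character converges weakly to zero on $O$. For $f$
supported in $O$, \eqref{corr} now gives
\[
  \int_0^1\left(fv-\tfrac12f^2\bar a(\gamma_n)\right)\dd t
  \le\liminf I_\eps(\gamma^\eps),
\]
and the supremum of the left-hand side over $f$ is $I_0(\gamma)$.

For the converse, we may assume by density that $v$ is a non-zero
polynomial. Set $f=v/\bar a(\gamma_n)$, start at $\gamma(0)$ and use
the feedback $v^\eps=fha^{1/2}$. By~\eqref{corr}, the control of any
limit path $\tilde\gamma$ is a weak limit of $fh^2$. It is non-zero
almost everywhere, so the set $O$ for $\tilde\gamma$ has full measure
and the control equals $f\bar a(\tilde\gamma_n)$. Hence
$\tilde\gamma=\gamma$ by uniqueness for ordinary differential
equations, and $I_\eps(\gamma^\eps)=\frac12\int f^2h^2\to I_0(\gamma)$.

If $\bar a$ is constant, the minimiser has $\dot\gamma_n$ proportional
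to $t^{n-1}(1-t)^{n-1}$, and
\[
  \lim_{\eps\to0}\eps^{2n-1}\log p_\eps(x,y)
  =-\frac{(2n-1)!\,(2n-2)!}{2\left((n-1)!\right)^2}\,
  \frac{(y_n-x_n)^2}{\bar a}.
\]

\subsection{Measurable dependence on the position}
Let $n=2$ and $a=a(x_2)$. For $m=1$, no relaxation occurs and
$\bar I(\gamma)=\frac12\int\ddot\gamma_2^2/a(\gamma_2)$ for every
version of $a$. Indeed, $\ddot\gamma_2=0$ almost everywhere on
$\{\dot\gamma_2=0\}$. On the complement, $\gamma_2$ is a local
diffeomorphism, so $a(\gamma_2^j)\to a(\gamma_2)$ in measure there
whenever $\gamma_2^j\to\gamma_2$ in $C^1$.

For $m\ge2$, the envelope is essential. The polynomial curves with
rational coefficients cover a null set, which lies in an open set $U$
of arbitrarily small measure. Let $a$ be twice the identity on $U$ and
the identity elsewhere. These curves are dense in $H^2$, so
$\bar I(\gamma)=\frac14\int|\ddot\gamma_2|^2$ on all controlled paths.
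By Theorem~\ref{rough}, the limit of $\eps^3\log p_\eps(x,y)$ is
$-3|y_2-x_2|^2$, as if the diffusivity had been doubled everywhere.

\subsection{A smooth diffusivity without a limit}\label{nolimit}
Let $n=2$, $m=1$ and $a(x_1)=2+\sin\log\log(3+x_1^2)$. For
$\alpha\in[1,3]$, choose $\eps_i\to0$ with $a(1/\eps_i)=\alpha$. Then
$a(z_1/\eps_i)\to\alpha$ locally uniformly in $z_1\ne0$. Since $v=0$
almost everywhere on $\{\gamma_1=0\}$, the actions $I_{\eps_i}$
$\Gamma$-converge to $\frac1{2\alpha}\int v^2$. By
Proposition~\ref{ldp} and Lemma~\ref{rescale},
\[
  \eps_i^3\log p_{\eps_i}(x,y)\to-\frac6\alpha(y_2-x_2)^2 .
\]
For $x_2\ne y_2$, the limit points thus fill an interval. In the
generality of Theorem~\ref{sharp}, the cost $\cost_\eps(x,y)$ cannot be
replaced by a constant times a power of $\eps$.

\begin{thebibliography}{99}
\bibitem{AB} E.~Acerbi and G.~Buttazzo. On the limits of periodic
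Riemannian metrics. \emph{J. Analyse Math.}, 43:183--201, 1984.
\bibitem{AR1} F.~Anceschi and A.~Rebucci. A note on the weak regularity
theory for degenerate Kolmogorov equations. \emph{J. Differential
Equations}, 341:538--588, 2022.
\bibitem{AR2} F.~Anceschi and A.~Rebucci. On the fundamental solution
for degenerate Kolmogorov equations with rough coefficients. \emph{J.
Elliptic Parabol. Equ.}, 9:63--92, 2023.
\bibitem{AS} S.~N. Armstrong and P.~E. Souganidis. Stochastic
homogenization of level-set convex Hamilton--Jacobi equations.
\emph{Int. Math. Res. Not.}, 2013(15):3420--3449.
\bibitem{BMN} I.~Bailleul, L.~Mesnager, and J.~Norris. Small-time
fluctuations for the bridge of a sub-Riemannian diffusion. \emph{Ann.
Sci. \'Ec. Norm. Sup\'er.}, 54:549--586, 2021.
\bibitem{BAL} G.~Ben Arous and R.~L\'eandre. D\'ecroissance
exponentielle du noyau de la chaleur sur la diagonale. II.
\emph{Probab. Theory Related Fields}, 90:377--402, 1991.
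\bibitem{CS} F.~Camilli and A.~Siconolfi. Hamilton--Jacobi equations
with measurable dependence on the state variable. \emph{Adv.
Differential Equations}, 8:733--768, 2003.
\bibitem{Dal} G.~Dal Maso. \emph{An Introduction to
$\Gamma$-Convergence}. Birkh\"auser, Boston, 1993.
\bibitem{Dav} E.~B. Davies. Explicit constants for Gaussian upper
bounds on heat kernels. \emph{Amer. J. Math.}, 109:319--333, 1987.
\bibitem{DP} G.~De Cecco and G.~Palmieri. Integral distance on a
Lipschitz Riemannian manifold. \emph{Math. Z.}, 207:223--243, 1991.
\bibitem{DM} F.~Delarue and S.~Menozzi. Density estimates for a random
noise propagating through a chain of differential equations. \emph{J.
Funct. Anal.}, 259:1577--1630, 2010.
\bibitem{FS} M.~I. Freidlin and R.~B. Sowers. A comparison of
homogenization and large deviations, with applications to wavefront
propagation. \emph{Stochastic Process. Appl.}, 82:23--52, 1999.
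\bibitem{GIMV} F.~Golse, C.~Imbert, C.~Mouhot, and A.~F. Vasseur.
Harnack inequality for kinetic Fokker--Planck equations with rough
coefficients and application to the Landau equation. \emph{Ann. Sc.
Norm. Super. Pisa Cl. Sci.}, 19:253--295, 2019.
\bibitem{Hab} K.~Habermann. Small-time fluctuations for the bridge in a
model class of hypoelliptic diffusions of weak H\"ormander type.
\emph{Electron. J. Probab.}, 24, 2019.
\bibitem{HR} M.~Hino and J.~A. Ram\'irez. Small-time Gaussian behavior
of symmetric diffusion semigroups. \emph{Ann. Probab.}, 31:1254--1295,
2003.
\bibitem{Ina} Y.~Inahama. Large deviations for rough path lifts of
Watanabe's pullbacks of delta functions. {\tt arXiv:1412.8113}, 2014.
\bibitem{LPP} A.~Lanconelli, A.~Pascucci, and S.~Polidoro. Gaussian
lower bounds for non-homogeneous Kolmogorov equations with measurable
coefficients. \emph{J. Evol. Equ.}, 20:1399--1417, 2020.
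\bibitem{LP} E.~Lanconelli and S.~Polidoro. On a class of hypoelliptic
evolution operators. \emph{Rend. Sem. Mat. Univ. Politec. Torino},
52:29--63, 1994.
\bibitem{LBL} C.~Le Bris and P.-L. Lions. Existence and uniqueness of
solutions to Fokker--Planck type equations with irregular coefficients.
\emph{Comm. Partial Differential Equations}, 33:1272--1317, 2008.
\bibitem{Lea} R.~L\'eandre. Majoration en temps petit de la densit\'e
d'une diffusion d\'eg\'en\'er\'ee. \emph{Probab. Theory Related
Fields}, 74:289--294, 1987. Minoration en temps petit de la densit\'e
d'une diffusion d\'eg\'en\'er\'ee. \emph{J. Funct. Anal.}, 74:399--414,
1987.
\bibitem{Nor} J.~R. Norris. Heat kernel asymptotics and the distance
function in Lipschitz Riemannian manifolds. \emph{Acta Math.},
179:79--103, 1997.
\bibitem{NorLong} J.~R. Norris. Long-time behaviour of heat flow:
global estimates and exact asymptotics. \emph{Arch. Rational Mech.
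Anal.}, 140:161--195, 1997.
\bibitem{NS} J.~R. Norris and D.~W. Stroock. Estimates on the
fundamental solution to heat flows with uniformly elliptic
coefficients. \emph{Proc. London Math. Soc.}, 62:373--402, 1991.
\bibitem{PP} S.~Pagliarani and S.~Polidoro. A Yosida's parametrix
approach to Varadhan's estimates for a degenerate diffusion under the
weak H\"ormander condition. {\tt arXiv:2105.03992}, 2021.
\bibitem{RYZ} C.~Ren, S.~Yang, and T.~Zhang. Small time asymptotics for
kinetic SDEs with singular drift. {\tt arXiv:2610.21396}, 2026.
\bibitem{Var} S.~R.~S. Varadhan. On the behavior of the fundamental
solution of the heat equation with variable coefficients. \emph{Comm.
Pure Appl. Math.}, 20:431--455, 1967.
\end{thebibliography}
\end{document}
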